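# Non-Abelian Exchange Interactions and an Exact Principle of Minimal Energy in Relativistic Schrödinger Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principle of minimal energy of Relativistic Schrödinger Theory (RST) is established for any number of particles and without linearization. The integral of the energy density needs no modification, provided one holds the conserved charges fixed. For the $1s^2$ state of the helium-like ions, the principle is shown to be the minimum principle of a strictly convex density functional. The minimum is attained by a unique nodeless solution of the full relativistic, non-Abelian field equations. This holds at the physical fine-structure constant for all nuclear charges $2\le Z\le135$. For helium the energy lies within $0.08$ eV of the Hartree–Fock value. For the heavy ions it reproduces the one-photon exchange to all orders in $Z\alpha$.

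## I. Introduction and Survey of Results

A fluid-dynamic description of an atom works with fields on ordinary space, whereas the probabilistic description uses a wave function on configuration space. Density functional theory owes its success to a minimum principle which selects the right fields. RST pursues the same aim relativistically: each particle has its own Dirac field, and the electromagnetic and exchange forces are combined in one non-Abelian gauge field. To compare such a theory with the conventional one, we must know what its energy is and whether its bound states exist.

Mattes and Sorg [1] constructed an RST energy functional for three particles, two of them identical. They linearized the gauge field equations, and they had to drop a term from the energy $E_{\rm T}=\int T_{00}\,d^3r$. Their sequel [2] restores the nonlinear terms for the same system. Its functional is shown to be invariant under an Abelian subgroup, and some of its terms must be held constant during the variation. Both papers establish stationarity only.

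The applications have remained approximate, both for helium-like ions [3, 4] and for positronium, whose latest treatment [5] is non-relativistic and has no exchange field. To my knowledge, neither the existence of a bound state with exchange interactions nor a minimum property of such a state has been proved. The present paper proves both. The results appear in the following order.

### A. Unmodified Energy

**Sect. II** puts the field equations into matrix form. **Sect. III** shows, for any particle number, that they are the extremal equations of $E_{\rm T}$ itself at fixed charges (Result 1). The functional is invariant under the whole structure group, and all of its terms are varied. The term dropped in [1] is traced to the charge of the exchange field.

### B. Existence and Minimum

**Sect. IV** treats two electrons bound to a fixed point nucleus. The exchange field makes spherical symmetry exact, magnetic forces included. We prove that there is exactly one nodeless solution and that its density is the unique minimizer of a convex functional (Result 2, the main result).

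### C. Application: Helium and Heavy Ions

**Sect. V** bounds the energy from both sides. The Hartree–Fock limit of RST, known formally [3], receives an explicit error bound (Result 3). It follows that RST underbinds the $1s^2$ state of helium by more than $1.1$ eV. The hope [1, 2] that exact RST energies might equal the conventional ones therefore fails for this state. For large $Z$, however, the leading interaction energy is exactly the conventional one (Result 4).

### D. Methods and Scope

Several tools are borrowed:

- the extremalization of energy at fixed charge in Yang–Mills theory [6];
- the Wu–Yang field coupled to a spin–isospin singlet [7], whose gravitating version was studied numerically in [8];
- the maximization over the small Dirac component [9];
- convexity in the density [10], Prüfer's angle variable, and logarithmic perturbation theory.

The closest rigorous results concern other models. Coti Zelati and Nolasco [11] treat one electron with its Abelian field. For the Dirac–Fock model, which has no magnetic field, Esteban and Séré [12] construct solutions. Séré [13] obtains a two-electron minimizer for $2\le Z\le63$, with no symmetry assumption.

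The minimum and uniqueness statements below refer to the spherically symmetric class of Sect. IV. Existence is not claimed for more than two electrons or for unequal mass eigenvalues. As in [1], self-interactions are omitted.

## II. Action Principle

### 1. Relativistic Field Kinematics

We put $\hbar=c=M_e=1$ and write $\alpha$ for the fine-structure constant. Let $\Psi=\psi_1\oplus\dots\oplus\psi_N$ with $N\ge2$. Let $\mathcal M$ be the mass matrix, and let $\mathsf S$ be diagonal with entry $+1$ for a negative and $-1$ for a positive particle. The potentials $\mathsf A_\mu$ lie in the space $\mathfrak h$ of Hermitean matrices with one diagonal block for each species of identical particles. We put

$$D_\mu\Psi=(\partial_\mu-i\mathsf A_\mu)\Psi,\qquad D_\mu X=\partial_\mu X-i[\mathsf A_\mu,X],\qquad \mathsf F_{\mu\nu}=\partial_\mu\mathsf A_\nu-\partial_\nu\mathsf A_\mu-i[\mathsf A_\mu,\mathsf A_\nu].$$

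The fibre metric is

$$\langle X,Y\rangle=\frac{\operatorname{tr}X\operatorname{tr}Y}{N-1}-\operatorname{tr}XY.\tag{II.1}$$

It is invariant and non-degenerate: it is positive on the unit matrix and negative definite on its orthogonal complement, the traceless matrices. The Lagrangean is

$$\mathcal L=\operatorname{Re}\big(i\bar\Psi\mathsf S\gamma^\mu D_\mu\Psi\big)-\bar\Psi\mathcal M\Psi+\frac\nu r\Psi^\dagger\mathsf S\Psi-\frac{\langle\mathsf F_{\mu\nu},\mathsf F^{\mu\nu}\rangle}{16\pi\alpha},\tag{II.2}$$

where $\nu=Z\alpha$ describes a fixed nucleus. For $\nu=0$, $N=3$ and

$$\mathsf A_\mu=(A^2_\mu+A^3_\mu)\oplus\begin{pmatrix}A^1_\mu+A^3_\mu&B_\mu\\ B^*_\mu&A^1_\mu+A^2_\mu\end{pmatrix},\tag{II.3}$$

this is the unlinearized Lagrangean of [1].

### 2. Stationary Field Equations

A stationary state has $\Psi(t)=e^{-i\Lambda t}\Psi$ and $\mathsf A_\mu(t)=e^{-i\Lambda t}\mathsf A_\mu e^{i\Lambda t}$. The eigenvalues of the constant matrix $\Lambda\in\mathfrak h$ are the mass eigenvalues. Put

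$$\Omega=\Lambda+\mathsf A_0,\qquad \vec{\mathsf A}=(\mathsf A_j),\qquad \mathsf E_j=\mathsf F_{0j},\qquad \mathsf H_j=\tfrac12\epsilon_{jkl}\mathsf F_{kl},$$

$$\hat\alpha^j=\gamma^0\gamma^j,\qquad \hat H=\mathsf S\big(-i\hat\alpha^jD_j-\nu/r\big)+\gamma^0\mathcal M .$$

The field equations then read, for all $X\in\mathfrak h$,

$$\hat H\Psi=\mathsf S\Omega\Psi,\qquad \mathsf E_j=-D_j\Omega,\tag{II.4}$$

$$\langle D_j\mathsf E_j,X\rangle=-4\pi\alpha\,\Psi^\dagger\mathsf SX\Psi,\tag{II.5}$$

$$\big\langle(\vec D\times\vec{\mathsf H})_j-i[\Omega,\mathsf E_j],X\big\rangle=4\pi\alpha\,\Psi^\dagger\mathsf S\hat\alpha^jX\Psi .\tag{II.6}$$

## III. RST Energy Functional

### 1. Energy and Charges

Eliminate the time derivative from $T_{00}$ by the Dirac equation. Including the potential energy in the nuclear field, one obtains

$$E_{\rm T}=\int d^3r\left\{\operatorname{Re}\Psi^\dagger\hat H\Psi+\frac{\langle\mathsf E_j,\mathsf E_j\rangle+\langle\mathsf H_j,\mathsf H_j\rangle}{8\pi\alpha}\right\}.\tag{III.1}$$

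We regard $\Psi$, $\vec{\mathsf A}$ and $\vec{\mathsf E}$ as independent fields. For an $\mathfrak h$-valued function $X$ define

$$\mathcal Q[X]=\int d^3r\,\Psi^\dagger\mathsf SX\Psi+\mathcal Q_{\rm G}[X],\qquad \mathcal Q_{\rm G}[X]=-\frac1{4\pi\alpha}\int d^3r\,\langle\mathsf E_j,D_jX\rangle .\tag{III.2}$$

For constant $X$ this is the Noether charge of the rotations generated by $X$. That the exchange field carries charge was noticed in [2]. The norms of identical particles are not conserved separately, see (II.44) of [1]. We therefore normalize the conserved quantities:

$$\mathcal Q[X]=\operatorname{tr}\mathsf SX\quad\text{for all constant }X\in\mathfrak h.\tag{III.3}$$

When the field charge vanishes, this says that the wave functions of each species are orthonormal.

### 2. Relativistic Variational Principle

Call a configuration *admissible* if:

- it is smooth for $r>0$;
- $\mathsf A_0$ is bounded and $\operatorname{Re}\Psi^\dagger\hat H\Psi$ is integrable;
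- $\Psi,\vec{\mathsf A},\vec{\mathsf E},\vec{\mathsf H},\vec D\mathsf A_0$ and $\mathsf A_0/r$ are square-integrable.

Variations of the fields have compact support in $r>0$. With $\mathsf A_0$ and $\Lambda$ as Lagrange multipliers, put

$$\tilde E=E_{\rm T}-\mathcal Q[\mathsf A_0]-\big(\mathcal Q[\Lambda]-\operatorname{tr}\mathsf S\Lambda\big)=E_{\rm T}-\mathcal Q[\Omega]+\operatorname{tr}\mathsf S\Lambda .\tag{III.4}$$

The last form is invariant under all constant and all compactly supported transformations of the structure group, with $\Omega\to U\Omega U^{-1}$. Integration by parts and the invariance of (II.1) give

$$\begin{aligned}\delta\tilde E={}&\int d^3r\,\Big\{2\operatorname{Re}\,\delta\Psi^\dagger(\hat H-\mathsf S\Omega)\Psi+\frac{\langle\mathsf E_j+D_j\Omega,\delta\mathsf E_j\rangle}{4\pi\alpha}-\frac{\langle D_j\mathsf E_j,\delta\mathsf A_0\rangle}{4\pi\alpha}-\Psi^\dagger\mathsf S\,\delta\mathsf A_0\Psi\\&\qquad+\frac{\langle(\vec D\times\vec{\mathsf H})_j-i[\Omega,\mathsf E_j],\delta\mathsf A_j\rangle}{4\pi\alpha}-\Psi^\dagger\mathsf S\hat\alpha^j\delta\mathsf A_j\Psi\Big\}-\mathcal Q[\delta\Lambda]+\operatorname{tr}\mathsf S\,\delta\Lambda .\end{aligned}$$

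This vanishes for all variations exactly when (II.4)–(II.6) and (III.3) hold.

To find the value of $\tilde E$ on a solution, take cutoff functions $0\le\zeta_n\le1$ of compact support in $r>0$, equal to one for $1/n<r<n$, with $|\nabla\zeta_n|\le{\rm const}/r$. Equation (II.5) gives $\mathcal Q[\zeta_n\mathsf A_0]=0$. The term containing $\nabla\zeta_n$ tends to zero because $|\vec{\mathsf E}||\mathsf A_0|/r$ is integrable. Hence $\mathcal Q[\mathsf A_0]=0$.

**Result 1.** *For any $N\ge2$ and any division into species, the admissible stationary points of $\tilde E$ are exactly the admissible stationary solutions of the non-Abelian field equations with the charges (III.3). On each of them $\tilde E=E_{\rm T}$.*

### 3. Physical Meaning of the Omitted Term

For the system (II.3), take $\Lambda={\rm diag}(M_1,M_2,M_3)$ and $1/a_{\rm M}=M_2-M_3$. In the notation of [1], the $(2,3)$ entries of $\vec{\mathsf E}$ and $-\vec D\Lambda$ are $\vec X$ and $i\vec B/a_{\rm M}$. Therefore

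$$\mathcal Q_{\rm G}[\Lambda]=-\frac{2}{4\pi\alpha\,a_{\rm M}}\operatorname{Re}\int d^3r\;i\vec X^*\!\cdot\vec B=\frac1{4\pi\alpha}\,\frac2{a_{\rm M}^2}\int d^3r\,B^{*\mu}B_\mu ,$$

where the second step uses the linearized identity (III.31) of [1]. This is exactly the term removed there between (IV.12) and (IV.13). The modified energy of [1] is thus $E_{\rm T}-\mathcal Q_{\rm G}[\Lambda]$. In (III.4) the same term is part of the charge constraint.

## IV. Stationary Two-Electron Systems

From now on $N=2$, $\mathsf S=\mathcal M=\mathbf 1$, and

$$0<\alpha<\tfrac1{16},\qquad Z>1,\qquad (Z+2)\alpha\le1.\tag{IV.1}$$

For $\alpha^{-1}=137.036$ this covers $2\le Z\le135$. Put $\kappa=\nu/(1-2\alpha)\le1$ and $\varepsilon_0=\sqrt{1-\nu^2}$. Define angles $0<\chi_-<\chi_0<\chi_+\le\pi/2$ by

$$\sin\chi_-=\tfrac12(\nu-\alpha),\qquad\sin\chi_0=\nu,\qquad\sin\chi_+=\kappa .$$

Unmarked integrals and norms refer to $dr$ on $(0,\infty)$.

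### 1. Exact Spherical Symmetry

Let the Pauli matrices $\vec\sigma$ act on the spin and $\vec\tau$ on the particle label. Put $\vec n=\vec r/r$, $\sigma_n=\vec\sigma\cdot\vec n$ and $\tau_n=\vec\tau\cdot\vec n$. The singlet $s=|{\uparrow}\rangle\otimes e_2-|{\downarrow}\rangle\otimes e_1$ obeys $\vec\tau s=-\vec\sigma s$, and $s^\dagger Ms=\operatorname{tr}M$ for any spin matrix $M$. We take

$$\Psi=\frac1{\sqrt{4\pi}\,r}\begin{pmatrix}Ps\\ iQ\sigma_ns\end{pmatrix},\qquad\vec{\mathsf A}=\frac{1-w}{2r}\,\vec n\times\vec\tau,\qquad\mathsf A_0=-\phi\mathbf 1,\qquad\vec{\mathsf E}=\nabla\phi\,\mathbf 1,\qquad\Lambda=\varepsilon\mathbf 1,\tag{IV.2}$$

with radial functions $w$, $P=\sqrt\rho\cos\frac\chi2$, $Q=\sqrt\rho\sin\frac\chi2$, and

$$\int\rho=1,\qquad\phi(r)=\alpha\int\frac{\rho(x)\,dx}{\max(r,x)} .\tag{IV.3}$$

The densities and currents are

$$\Psi^\dagger\Psi=\frac{\rho}{2\pi r^2},\qquad\Psi^\dagger\tau_k\Psi=\Psi^\dagger\hat\alpha^j\Psi=0,\qquad\Psi^\dagger\hat\alpha^j\tau_k\Psi=\frac{\rho\sin\chi}{2\pi r^2}\,\epsilon_{jlk}n_l .\tag{IV.4}$$

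The field charge vanishes because $\vec{\mathsf E}$ is a multiple of $\mathbf 1$. So the constraints (II.5) and (III.3) hold identically, and the normalization agrees with that of [1].

The matrix $K=\vec\sigma\cdot(\vec n\times\vec\tau)$ satisfies $Ks=2i\sigma_ns$ and $K\sigma_ns=-2is$. Hence $\hat H$ preserves the form of $\Psi$ and acts as

$$(P,Q)\mapsto\Big(Q'+\frac wrQ+\big(1-\tfrac\nu r\big)P,\ \ -P'+\frac wrP-\big(1+\tfrac\nu r\big)Q\Big).$$

For the gauge field, differentiation gives

$$\vec{\mathsf H}=\frac{w^2-1}{2r^2}\,\vec n\tau_n+\frac{w'}{2r}(\vec\tau-\vec n\tau_n),\qquad\vec D\times\vec{\mathsf H}=\Big(w''-\frac{w(w^2-1)}{r^2}\Big)\frac{\vec n\times\vec\tau}{2r}.\tag{IV.5}$$

Now use $\langle\mathbf 1,\mathbf 1\rangle=2$, $\langle\mathbf 1,\tau_k\rangle=0$ and $\langle\tau_k,\tau_l\rangle=-2\delta_{kl}$. For $\rho>0$ the complete system (II.4)–(II.6) becomes

$$\tfrac12\chi'+\cos\chi+\frac{w\sin\chi-\nu}r+\phi=\varepsilon,\tag{IV.6}$$

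$$\rho'=2\rho\Big(\frac{w\cos\chi}r-\sin\chi\Big),\tag{IV.7}$$

$$-w''+\frac{w(w^2-1)}{r^2}=\frac{2\alpha\rho\sin\chi}r .\tag{IV.8}$$

After one integration by parts, the energy (III.1) is

$$E[\rho;\chi,w]=\int\Big\{-\rho'\chi+2\rho\Big(\cos\chi+\frac{w\sin\chi-\nu}r\Big)\Big\}+\alpha C[\rho]-\frac{Y[w]}{2\alpha},\tag{IV.9}$$

where

$$C[\rho]=\iint\frac{\rho(r)\rho(x)}{\max(r,x)}=\int\frac1{r^2}\Big(\int_0^r\rho\Big)^2,\qquad Y[w]=\int\Big\{w'^2+\frac{(w^2-1)^2}{2r^2}\Big\}.$$

The quadratic form $C$ is positive definite. We define (IV.9) on the following classes:

- $\mathcal R$ consists of the absolutely continuous $\rho\ge0$ with $\int\rho=1$ and $\int(|\rho'|+\rho/r)<\infty$. These vanish at $0$ and $\infty$.
- $\mathcal V$ is the Hilbert space of functions with $v(0)=0$ and $v'\in L^2$. Its elements obey $|v|\le\sqrt r\,\|v'\|_2$ and Hardy's inequality $\|v/r\|_2\le2\|v'\|_2$.
- $\mathcal S$ consists of the pairs $(\chi,w)$ with $\chi$ measurable, $0\le\chi\le\pi/2$, $w-1\in\mathcal V$ and $Y[w]<\infty$. The condition on $\chi$ means $0\le Q\le P$.

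A smooth solution of (IV.3) and (IV.6)–(IV.8) in $\mathcal R\times\mathcal S$ is called *nodeless* if $\rho>0$ and $w\ge1$.

One inequality will be used repeatedly. For $w\ge0$ let $G(\chi)=\cos\chi+w\sin\chi/r$, with a dot denoting $\partial/\partial\chi$. Then (IV.7) reads $\rho'=2\rho\,\dot G(\chi)$. On $[0,\pi/2]$ we have $-\ddot G(x)\ge\cos x$ and $|\tilde\chi-x|\ge|\sin\tilde\chi-\sin x|$. Taylor's formula therefore gives, for $\chi,\tilde\chi$ in this interval,

$$G(\tilde\chi)-G(\chi)-\dot G(\chi)(\tilde\chi-\chi)=\int_\chi^{\tilde\chi}(\tilde\chi-x)\ddot G(x)\,dx\le-\tfrac12(\sin\tilde\chi-\sin\chi)^2.\tag{IV.10}$$

### 2. Gauge Field Subsystem

We first prescribe sources in the closed convex set

$$\mathcal K=\Big\{(\rho,j)\in L^1\times L^1:\ 0\le j\le\rho\le2,\ \int\rho=1\Big\}.$$

The potential (IV.3) obeys

$$0<r\phi\le\alpha\min(1,3\sqrt r),\qquad-\alpha\le r^2\phi'\le0.\tag{IV.11}$$

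For the bound $3\alpha\sqrt r$, split the integral at $x=\sqrt r$.

With $w=1+v$, and with $j$ in place of $\rho\sin\chi$, equation (IV.8) becomes

$$-v''+\frac{v(1+v)(2+v)}{r^2}=\frac{2\alpha j}r.\tag{IV.12}$$

Consider on $\mathcal V$ the functional

$$I_j[v]=\int\Big\{v'^2+\frac{v^2(2+|v|)^2}{2r^2}-\frac{4\alpha jv}r\Big\}.$$

It is strictly convex and lower semicontinuous. It is coercive by Hardy's inequality, since $\|j\|_2^2\le2$. Its unique minimizer is non-negative because $I_j[|v|]\le I_j[v]$. So it solves (IV.12) and has $Y[1+v]<\infty$.

For two sources we have $I_{j_1}[v_2]-I_{j_1}[v_1]\ge\|v_1'-v_2'\|_2^2$, and likewise with the indices exchanged. Adding these and using Hardy's inequality gives

$$\|v_1'-v_2'\|_2\le4\alpha\|j_1-j_2\|_2\le4\alpha\big(2\|j_1-j_2\|_1\big)^{1/2}.\tag{IV.13}$$

Taking $j_2=0$ shows $v\le\sqrt r$.

The next bounds hold for every non-negative $v\in\mathcal V$ that satisfies $-v''+2v/r^2\le2\alpha j/r$. The function $z=(rv)'/r^2$ obeys

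$$z'=\frac1r\Big(v''-\frac{2v}{r^2}\Big)\ge-\frac{2\alpha\rho}{r^2},$$

and it tends to zero along some sequence $r\to\infty$. Hence

$$(rv)'\le2\alpha r^2\int_r^\infty\frac{\rho(x)}{x^2}\,dx<2\alpha,\qquad\text{so that}\quad v\le2\alpha,\quad rv'-v<2\alpha .\tag{IV.14}$$

Moreover, for $j\ne0$,

$$v\le\alpha\|j\|_\infty\,r.\tag{IV.15}$$

Otherwise $v-\alpha\|j\|_\infty r$ would be positive and convex on a bounded interval and zero at both ends.

### 3. Matter Subsystem

Keep these $\phi$ and $w$, and write (IV.6) as $\chi'=2f(r,\chi)$.

*Existence.* For $\theta\in[\chi_-,\chi_0]$, solve on $[1/n,n]$ with $\varepsilon=\cos\theta$ and $\chi(1/n)=\theta$.

- For $\theta=\chi_0$ we have $f(r,\theta)=-\nu v/r-\phi<0$, so $\chi(n)<\theta$.
- For $\theta=\chi_-$ we have $f(r,\theta)=(\nu-r\phi-w\sin\chi_-)/r>0$ because $w<2$, so $\chi(n)>\theta$.

By continuity, some intermediate $\theta$ gives $\chi(n)=\chi(1/n)=\theta$.

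This solution stays in $[0,\chi_+]$. Indeed, (IV.11), (IV.14) and $\kappa-\nu=2\alpha\kappa$ give

$$r^2\partial_rf(r,0)=-\nu-r^2\phi'<0,\qquad r^2\partial_rf(r,\chi_+)=\kappa\big[2\alpha-(rv'-v)\big]-r^2\phi'>0 .$$

An excursion below $0$ from $r_1$ to $r_2>r_1$ would require $f(r_1,0)\le0\le f(r_2,0)$. This contradicts the first inequality. The second excludes an excursion above $\chi_+$ in the same way. As $n\to\infty$, the Arzelà–Ascoli theorem yields a solution on $(0,\infty)$ with

$$0\le\chi\le\chi_+,\qquad\varepsilon_0\le\varepsilon\le\cos\chi_- .\tag{IV.16}$$

*Behaviour at the ends.* Equation (IV.6) gives $|\frac r2\chi'+\sin\chi-\nu|\le3\sqrt r$ for $r\le1$, and $|\frac12\chi'+\cos\chi-\varepsilon|\le2/r$ for all $r$. It follows that

$$|\sin\chi-\nu|\le3\sqrt r\quad(r\le1),\qquad|\cos\chi-\varepsilon|\le2/r.\tag{IV.17}$$

If the first bound failed by an amount $d>0$ at some point, the deviation would grow towards smaller $r$, with $|\chi'|\ge2d/r$. If the second failed, it would grow towards larger $r$, with $|\chi'|\ge2d$. In either case $\chi$ would leave $[0,\pi/2]$.

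By (IV.17) there are radii $r_0<r_\infty$, depending only on $\alpha$ and $Z$, such that $2\dot G(\chi)\ge\varepsilon_0/r$ for $r\le r_0$ and $2\dot G(\chi)\le-\sin\chi_-$ for $r\ge r_\infty$. So (IV.7) has a unique positive solution $\hat\rho$ of unit integral. Integrating $\hat\rho'\ge-2\kappa\hat\rho$ from $r$ to $\infty$ gives $\hat\rho\le2\kappa$. Consequently

$$\hat\rho(r)\le2\kappa\,\min\big\{1,\ (r/r_0)^{\varepsilon_0},\ e^{-(r-r_\infty)\sin\chi_-}\big\}.\tag{IV.18}$$

Since $|\hat\rho'|\le(2+4/r)\hat\rho$, we have $\hat\rho\in\mathcal R$.

*Uniqueness.* Let $(\tilde\varepsilon,\tilde\chi)$ be another solution obeying (IV.16). Subtract the two equations (IV.6), multiply by $\hat\rho$ and integrate by parts. By (IV.10),

$$\tilde\varepsilon-\varepsilon\le-\tfrac12\int\hat\rho\,(\sin\tilde\chi-\sin\chi)^2 .$$

Exchanging the two solutions shows $\tilde\varepsilon=\varepsilon$, and then $\tilde\chi=\chi$.

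### 4. Coupled System

The two steps define a map $T(\rho,j)=(\hat\rho,\hat\rho\sin\chi)$ from $\mathcal K$ into itself.

Along any sequence in $\mathcal K$, the functions $\chi$ and $\hat\rho$ are bounded and locally equi-Lipschitz, and (IV.18) is a common integrable majorant. So $T(\mathcal K)$ is relatively compact in $L^1\times L^1$.

If the sources converge, then $\phi$ and $w$ converge locally uniformly, by (IV.3) and (IV.13). Every subsequential limit of $(\varepsilon,\chi,\hat\rho)$ solves the limiting matter equations, obeys (IV.16) and has $\int\hat\rho=1$. By the uniqueness just proved, $T$ is continuous.

Schauder's theorem states that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact. The fixed point solves (IV.6)–(IV.8), is smooth by these equations, and is nodeless.

It is also admissible in the sense of Sect. III. Indeed, $\phi$ is bounded, $C$ and $Y$ are finite, and (IV.14) gives $rv\le2\alpha\int r\rho<\infty$.

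Finally, $w$ is not constant, because the source in (IV.8) does not vanish. Where $w'\neq0$, the components of $\vec{\mathsf H}$ in (IV.5) do not commute. Hence no gauge transformation removes the exchange field.

### 5. Principle of Minimal Energy

The energy (IV.9) is unbounded below, since rapid oscillations of $w$ make $Y$ arbitrarily large. The exchange field must therefore be eliminated by maximization, like the small Dirac component. Define

$$\mathcal E[\rho]=\sup_{(\chi,w)\in\mathcal S}E[\rho;\chi,w],\qquad\rho\in\mathcal R.\tag{IV.19}$$

This is finite because $|w-1|\le\sqrt{rY}$. It is the sum of $\alpha C$ and a supremum of affine functionals, so it is strictly convex.

Let $(\rho_*,\chi_*,w_*)$ be *any* nodeless solution, with energy $E_*$. Equation (IV.7) gives $\rho_*'\ge-2\rho_*$, hence $\rho_*\le2$. Then (IV.14) shows that $w_*$ is bounded.

First vary the density. Integration by parts and (IV.6) turn the integral in (IV.9) into $2\varepsilon-2\int\rho\phi_*$. Completing the square gives the exact identity

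$$E[\rho;\chi_*,w_*]=E_*+\alpha C[\rho-\rho_*].\tag{IV.20}$$

Next vary $(\chi,w)\in\mathcal S$, and put $u=w-w_*$ and $t=\sin\chi-\sin\chi_*$. Since $w_*\ge1$,

$$(w^2-1)^2-(w_*^2-1)^2-4w_*(w_*^2-1)u=u^2\big[(w+w_*)^2+2(w_*^2-1)\big]\ge0 .$$

We may test (IV.8) with $u$, because compactly supported functions are dense in $\mathcal V$ and every term is continuous by Hardy's inequality. This gives

$$Y[w]-Y[w_*]\ge\int u'^2+4\alpha\int\frac{\rho_*u\sin\chi_*}r .$$

Insert this and (IV.10) into (IV.9). The linear terms cancel, and

$$\begin{aligned}E[\rho_*;\chi,w]-E_*&\le-\int\rho_*t^2+2\int\rho_*\frac{tu}r-\frac1{2\alpha}\int u'^2\\&\le-\int\rho_*\Big(t-\frac ur\Big)^2-\Big(\frac1{2\alpha}-8\Big)\int u'^2 .\end{aligned}\tag{IV.21}$$

The second line uses $\int\rho_*u^2/r^2\le8\int u'^2$. Since $\alpha<1/16$, the right-hand side is negative unless $(\chi,w)=(\chi_*,w_*)$. Thus $\mathcal E[\rho_*]=E_*$.

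By (IV.20), $\rho_*$ is then the unique minimizer of $\mathcal E$. By (IV.21), $(\chi_*,w_*)$ is the unique maximizer at $\rho_*$. Hence there can be only one nodeless solution.

**Result 2.** *Under the conditions (IV.1), the full non-Abelian RST equations have exactly one nodeless solution of the form (IV.2). It has finite energy $E_*=E_{\rm T}$ and a non-vanishing exchange field. For all $\rho\in\mathcal R$ and $(\chi,w)\in\mathcal S$,*

$$E[\rho_*;\chi,w]\ \le\ E_*\ \le\ E[\rho;\chi_*,w_*],\tag{IV.22}$$

$$E_*=\mathcal E[\rho_*]=\min_{\mathcal R}\mathcal E,\qquad\mathcal E[\rho]\ge E_*+\alpha C[\rho-\rho_*].\tag{IV.23}$$

Every trial density thus gives an upper bound $\mathcal E[\rho]$ for the exact energy. Every trial pair $(\chi,w)$ gives a lower bound $\inf_\rho E[\rho;\chi,w]$.

## V. Energy of the State $1s^2\,{}^1S_0$

### 1. Helium and the Non-Relativistic Limit

For $\rho=R^2$, with $R\in H^1_0(0,\infty)$ non-negative and normalized, put

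$$\mathcal F[\rho]=\int\Big(R'^2-\frac{2\nu}rR^2\Big)+\alpha C[\rho].$$

By scaling, $\inf\mathcal F=\alpha^2E_{\rm HF}$, where $E_{\rm HF}$ is the restricted Hartree–Fock energy in atomic units. With $p=1/r-R'/R$ one has $\int\rho p^2=\int R'^2$. Substitution into (IV.9) gives

$$E[\rho;\chi,1]=2+\mathcal F[\rho]+\int\rho\Big\{2\cos\chi-2+\chi^2-(p-\chi)^2-\frac{2(\chi-\sin\chi)}r\Big\}.\tag{V.1}$$

Assume now $Z\ge2$ and $\kappa\le\frac12$. Then $\chi_*\le\chi_+\le\pi\kappa/3$ and $\cos\chi_*\ge\sqrt3/2$. Also $(w_*-1)/r\le2\alpha\kappa^2$ by (IV.15) and (IV.18).

*Upper bound.* Equations (IV.22) and (V.1) give, for every $R$,

$$E_*\le E[\rho;\chi_*,1]+4\alpha\kappa^3\le2+\mathcal F[\rho]+\tfrac1{12}\chi_+^4+4\alpha\kappa^3 .$$

Since $\kappa\ge2\alpha$, the last two terms add up to less than $3\kappa^4$.

*Lower bound.* Equation (IV.7) shows $\rho_*=O(r^{\sqrt3})$ at the origin, so $\sqrt{\rho_*}\in H_0^1$. The identities $\int\rho_*'=0$ and $\int(\rho_*/r)'=0$ yield

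$$\int\frac{\rho_*}r\le\frac{2\kappa}{\sqrt3},\qquad\int\frac{\rho_*}{r^2}\le\frac{2\kappa}{\sqrt3-1}\int\frac{\rho_*}r\le3.2\,\kappa^2 .$$

For $\rho_*$ one has $p=\sin\chi_*+(1-w_*\cos\chi_*)/r$. Hence

$$-\frac{\kappa^2}4\le-\frac{\chi_+^3}6-2\alpha\kappa^2\le p-\chi_*\le\frac{\chi_+^2}{2r}.$$

Now use $E_*\ge E[\rho_*;\chi_*,1]$ and $2\cos\chi-2+\chi^2\ge0$. The two negative terms in (V.1) amount to at most

$$\frac{\kappa^4}{16}+\frac{\chi_+^4}4\cdot3.2\kappa^2+\frac{\chi_+^3}3\cdot\frac{2\kappa}{\sqrt3}\le(0.07+0.25+0.45)\kappa^4<\kappa^4 .$$

**Result 3.** *If (IV.1) holds with $Z\ge2$ and $\kappa=Z\alpha/(1-2\alpha)\le\frac12$, then*

$$-\kappa^4\le E_*-2-\alpha^2E_{\rm HF}\le3\kappa^4 .\tag{V.2}$$

For helium, $\kappa^4M_ec^2\approx0.0246$ eV. The tabulated value $E_{\rm HF}=-2.86168$ [14] then places the exact RST binding energy between $77.79$ and $77.90$ eV. The Schrödinger value is $2.90372$ atomic units [15], or $79.01$ eV. The difference exceeds $1.1$ eV, and no better method of solution can remove it.

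### 2. Heavy Ions

Let $\rho_0\propto r^{2\varepsilon_0}e^{-2\nu r}$ be the normalized hydrogen-like density, with potential $\phi_0$. It solves (IV.7) for $\chi=\chi_0$ and $w=1$, and it obeys $\rho_0\le2\nu$. Put

$$C_0=C[\rho_0],\qquad B_0=\frac{2\nu^2}3\iint\rho_0(r)\rho_0(x)\frac{r_<}{r_>^2},\qquad Y_2[v]=\int\Big(v'^2+\frac{2v^2}{r^2}\Big),$$

where $r_<$ and $r_>$ are the smaller and larger of $r$ and $x$.

The operator $-d^2/dr^2+2/r^2$ has the Green function $r_<^2/(3r_>)$. Let $v_0$ be the corresponding solution with source $2\alpha\nu\rho_0/r$. It maximizes $2\nu\int\rho_0v/r-Y_2[v]/(2\alpha)$ over $\mathcal V$, and the maximum is

$$\nu\int\frac{\rho_0v_0}r=\frac{Y_2[v_0]}{2\alpha}=\alpha B_0.\tag{V.3}$$

*Upper bound.* Put $v=w_*-1\ge0$ and $t=\sin\chi_*-\nu$. We have $E[\rho_0;\chi_0,1]=2\varepsilon_0+\alpha C_0$ and $Y[w_*]\ge Y_2[v]$. So (IV.22) and (IV.10) give

$$E_*\le E[\rho_0;\chi_*,w_*]\le2\varepsilon_0+\alpha C_0+\int\rho_0\Big(\frac{2(\nu+t)v}r-t^2\Big)-\frac{Y_2[v]}{2\alpha}.$$

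The terms containing $t$ are at most $\int\rho_0v^2/r^2\le\nu Y_2[v]$. Maximizing over $v$ yields

$$E_*\le2\varepsilon_0+\alpha C_0+\frac{\alpha B_0}{1-2\alpha\nu}.\tag{V.4}$$

*Lower bound.* Fix $\nu\in(0,1)$ and let $\alpha\to0$. By (IV.14) and (IV.15), $0\le v_0\le2\alpha\min(1,r)$. Thus $U=\phi_0+\nu v_0/r$ is uniformly $O(\alpha)$. Its mean is $\bar U=\int\rho_0U=\alpha(C_0+B_0)$. Define

$$\eta(r)=\frac2{\rho_0(r)}\int_0^r\rho_0(\bar U-U)=-\frac2{\rho_0(r)}\int_r^\infty\rho_0(\bar U-U).$$

The two forms show that $|\eta|\le{\rm const}\cdot\alpha\min(1,r)$. Furthermore $\frac12\eta'+(\varepsilon_0/r-\nu)\eta+U=\bar U$.

For small $\alpha$, the pair $\chi=\chi_0+\eta$, $w=1+v_0$ lies in $\mathcal S$. Taylor expansion gives, uniformly in $r$,

$$\tfrac12\chi'+\cos\chi+\frac{w\sin\chi-\nu}r+\phi_0=\varepsilon_0+\bar U+O(\alpha^2).$$

Also $Y[w]\le(1+\alpha)^2Y_2[v_0]$. Therefore (IV.22) and (V.3) give

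$$E_*\ge E[\rho_*;\chi,w]\ge2\varepsilon_0+2\bar U+\alpha C[\rho_*-\rho_0]-\alpha C_0-\alpha B_0-O(\alpha^2).$$

Dropping the non-negative term $\alpha C[\rho_*-\rho_0]$ leaves a bound that matches (V.4).

**Result 4.** *The bound (V.4) holds throughout the range (IV.1). For fixed $Z\alpha\in(0,1)$ and $\alpha\to0$,*

$$E_*=2\sqrt{1-(Z\alpha)^2}+\alpha(C_0+B_0)+O(\alpha^2).\tag{V.5}$$

The conventional one-photon exchange for this state is the expectation of $\alpha(1-\hat\alpha_1^j\hat\alpha_2^j)/r_{12}$ in the determinant of the two hydrogen-like Dirac orbitals. By (IV.4), its Coulomb part is $\alpha C_0$. Writing $J^j_k=\Psi^\dagger\hat\alpha^j\tau_k\Psi$, its magnetic part is

$$\frac\alpha4\sum_{j,k}\iint d^3r_1\,d^3r_2\,\frac{J^j_k(\vec r_1)J^j_k(\vec r_2)}{r_{12}}=\alpha B_0 ,$$

because the angular mean of $\vec n_1\cdot\vec n_2/r_{12}$ is $r_</(3r_>^2)$. So (V.5) reproduces the one-photon exchange to all orders in $Z\alpha$. For small $Z\alpha$ the two parts reduce to the familiar $\frac58Z\alpha^2$ and $\frac14Z^3\alpha^4$.

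The three values of $k$ contribute equally, and $k=1,2$ belong to the exchange potential $B_\mu$. The exchange field therefore supplies two thirds of this magnetic interaction energy.

## References

1. M. Mattes and M. Sorg, *Exchange Interactions and Principle of Minimal Energy in Relativistic Schrödinger Theory*, arXiv:0809.4692.
2. M. Mattes and M. Sorg, *Gauge-Invariant Energy Functional in Relativistic Schrödinger Theory*, arXiv:0908.4331.
3. *Magnetic Interactions in Relativistic Two-Particle Systems*, arXiv:hep-th/0410023.
4. R. Gräbeldinger, P. Schust, M. Mattes and M. Sorg, *Relativistic Energy Levels of Para-Helium*, arXiv:physics/0609081.
5. M. Mattes and M. Sorg, *Positronium in Relativistic Schrödinger Theory: Variational and Numerical Analysis*, arXiv:2612.22611.
6. D. Sudarsky and R. M. Wald, Phys. Rev. D **46**, 1453 (1992).
7. R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976).
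8. F. Finster, J. Smoller and S.-T. Yau, Nucl. Phys. B **584**, 387 (2000).
9. J. D. Talman, Phys. Rev. Lett. **57**, 1091 (1986); J. Dolbeault, M. J. Esteban and É. Séré, J. Funct. Anal. **174**, 208 (2000).
10. R. Benguria, H. Brezis and E. H. Lieb, Commun. Math. Phys. **79**, 167 (1981).
11. V. Coti Zelati and M. Nolasco, SIAM J. Math. Anal. **51**, 2206 (2019).
12. M. J. Esteban and É. Séré, Commun. Math. Phys. **203**, 499 (1999).
13. É. Séré, *A new definition of the Dirac-Fock ground state*, arXiv:2211.10196.
14. C. Froese Fischer, *The Hartree–Fock Method for Atoms*, Wiley (1977).
15. C. L. Pekeris, Phys. Rev. **112**, 1649 (1958).
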